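# Stable and Smooth Attractor Reconstruction by a Fixed Reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reservoir computer whose output is fed back to its input can imitate a chaotic system for long times. Existing explanations rely on assumptions such as transverse stability, structural stability, or rapid contraction of the reservoir. We prove a reconstruction theorem that uses controllability instead. For a reservoir of fixed size and any contraction rate, we construct a readout with arbitrarily small training error whose feedback system has an attractor smoothly conjugate to the true one. The whole Lyapunov spectrum is reproduced, and the additional exponents are as negative as desired. We also show that the training error cannot in general be zero.

> Reservoir computers are trained to fit their data as closely as possible. When the reservoir forgets slowly, a perfect fit can force its own decay rates into the learned dynamics, or can be impossible for any smooth readout. We show that an arbitrarily small, deliberate misfit removes this difficulty. The same reservoir then carries a stable, smooth copy of the attractor, even for a system such as the Lorenz equations that is not structurally stable.

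## I. Introduction

Reservoir computers can forecast chaotic time series and reproduce their long-term statistics, or "climate" [1,2]. Suppose that the data come from a system

$$s(t+1)=g(s(t)),\qquad u(t)=h(s(t)),\tag{1}$$

where $g$ is a diffeomorphism between open subsets of $\mathbb R^m$ and $u\in\mathbb R^d$. The state lies on an attractor $A$. By this we mean that $A=\bigcap_{t\ge0}g^t(V)$ for a compact *trapping neighborhood* $V$, one that is mapped into its own interior.

The *listening reservoir* has state $r\in\mathbb R^N$ and obeys

$$r(t+1)=f[r(t),u(t)].\tag{2}$$

One seeks a readout $\hat\psi$ with $\hat\psi(r(t))\approx u(t)$, and then iterates the *predicting reservoir*

$$F(r)=f[r,\hat\psi(r)]\tag{3}$$

from the last listening state. We take $f,g,h$ to be $C^\infty$. If $f$ contracts uniformly in $r$, then $r(t)-\phi(s(t))\to0$, where the *synchronization function* $\phi:A\to\mathbb R^N$ is the unique continuous solution of $\phi(gs)=f[\phi(s),h(s)]$ [3,4].

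Lu, Hunt, and Ott [5] argued that the climate is reproduced under four conditions: the reservoir synchronizes, $\phi$ is one-to-one, training approximates the ideal readout $h\circ\phi^{-1}$, and $\phi(A)$ is stable for Eq. (3). They assumed the last condition, and appealed informally to structural stability to pass from the ideal readout to the actual one.

The closest rigorous result we know is due to Hart, Hook, and Dawes [6]. They consider a structurally stable system and an echo state network that contracts fast enough for $\phi$ to be $C^1$. If $\phi$ is an embedding, then adding enough random neurons yields, with high probability, a linear readout whose feedback dynamics on an attracting submanifold are topologically conjugate to $g$. Related work treats differentiability and embedding [7], conjugacy [8], the climate of structurally stable systems [9], upper bounds on spurious Lyapunov exponents [10], and finite-time errors [11].

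When the reservoir contracts more slowly than the system, $\phi$ can be nondifferentiable and can increase the attractor's dimension [12,13]. J. D. Hart [14] concluded from numerical experiments that faithful reconstruction requires the reservoir's conditional Lyapunov exponents to lie below all the exponents of the system. Oishi *et al.* [15] improve stability by redesigning the reservoir.

In this article the reservoir is given, and only the readout is chosen. Our approach comes from control theory, whose connections with reservoir computing are also studied in Ref. [16]. A precedent is the theorem of Maass, Joshi, and Sontag [17] that a feedback-linearizable system can simulate other differential equations. There, the feedback need not reproduce a training signal. We use the following conditions.

- **H1 (contraction).** $\|D_rf\|\le\rho$ for some $\rho<1$.
- **H2 (injectivity).** $\phi$ is one-to-one.
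- **H3 (controllability).** There is an $\ell$ such that, along every trajectory $r(t)=\phi(g^ts)$, $u(t)=h(g^ts)$ with $s\in A$, the derivative of $r(\ell)$ with respect to $u(0),\dots,u(\ell-1)$ has rank $N$.
- **H4 (Takens' conditions [18]).** $N>2m$, and the set $P$ of points of $A$ with period at most $3\ell$ is finite. At each such point, of least period $\nu$, the eigenvalues of $Dg^\nu$ are distinct.
- **H5 (detection of bias).** $N>2\dim\phi(A)$, where $\dim$ is upper box dimension. There is $e\in\mathbb R^d$ such that, for all small $a>0$, we have $f[\phi(s),h(s)+ae]\notin\phi(A)$ for $s\in A$ and $\phi_a(s)\notin\phi(A)$ for $s\in P$. Here $\phi_a$ is the synchronization function for the measurement $h+ae$.

**Main result.** *Assume H1–H4. Given $\varepsilon>0$, $0<\theta<1$, and an integer $k\ge2$, there are a $C^k$ readout $\hat\psi$ and a $C^k$ embedding $\tilde\phi$ of a neighborhood of $A$ in $\mathbb R^N$ with these properties.*

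*(a) On $A$, each of $|\hat\psi\circ\phi-h|$, $|\hat\psi\circ\tilde\phi-h|$, and $|\tilde\phi-\phi|$ is less than $\varepsilon$.*

*(b) $F\circ\tilde\phi=\tilde\phi\circ g$ near $A$, and $\tilde A=\tilde\phi(A)$ is an attractor of $F$.*

*(c) For every ergodic measure $\mu$ on $A$, the Lyapunov exponents of $F$ for $\tilde\phi_*\mu$ are the $m$ exponents of $g$ together with $N-m$ exponents that are at most $\ln\theta$.*

*(d) Near $\tilde A$ there is a $C^1$ submersion $\Pi$ to $\mathbb R^m$ with $|F^t(r)-\tilde\phi(g^t\Pi(r))|\le C\theta^t$ for all $t\ge0$.*

*If H5 also holds and a horizon $T$ is given, then we can obtain in addition, for some $\eta>0$:*

*(e) If $s\in A$ and $|r-\phi(s)|<\eta$, then $F^t(r)$ stays within $\varepsilon$ of $\phi(A)$ and converges to $\tilde A$, and $|\hat\psi(F^tr)-h(g^ts)|<\varepsilon$ for $0\le t\le T$.*

*(f) If Lebesgue-almost every orbit of $g$ near $A$ has limiting distribution $\mu$, then almost every orbit of $F$ starting within $\eta$ of $\phi(A)$ has limiting distribution $\tilde\phi_*\mu$.*

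Thus the third and fourth conditions of Ref. [5] become properties of a readout that we construct. We do not assume hyperbolicity, structural stability, or differentiability of $\phi$, and $N$ does not depend on $\varepsilon$.

We prove (a)–(d) in Secs. II A–C and (e)–(f) in Secs. II D–E. In Sec. III we verify the conditions for almost every linear reservoir above an explicit size, and extend the conclusions to tanh networks with weak input. We also show there that, for the Lorenz system, slow linear reservoirs have no smooth ideal readout.

## II. Theory

Fix smooth extensions of $g$ and $g^{-1}$ from a neighborhood of $A$ to $\mathbb R^m$, with bounded derivatives and a common Lipschitz constant $L>1$. They need be inverse to each other only near $A$. We may decrease $\theta$, so assume

$$\theta L^{k+2}<1,\qquad 4\theta L^5<1.\tag{4}$$

Put $X=\phi(A)$, and let $\psi_0$ be a continuous, compactly supported extension of $h\circ\phi^{-1}$ from $X$ to $\mathbb R^N$. The letter $C$ denotes constants that may change from line to line. Table I lists the main objects.

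| Symbol | Meaning |
|---|---|
| $\phi,\ h$ | Listening state and true measurement |
| $M(s),\ W(s)$ | $D_rf$ and $D_uf$ at $[\phi(s),h(s)]$ |
| $\tilde\phi,\ \tilde h$ | Corrected state and input |
| $\tilde M(s),\ \tilde W(s)$ | $D_rf$ and $D_uf$ at $[\tilde\phi(s),\tilde h(s)]$ |
| $K(s),\ Q(s)$ | Feedback gain and adapted metric |
| $\psi_0,\ \psi_1,\ \hat\psi$ | Ideal, stabilizing, and final readouts |

*Table I. Notation.*

We repeatedly use a general position principle of the kind used in embedding theory [19]. *Let $Y$ be a compact subset of a Euclidean space with $\dim Y<N$, and let $\Gamma(y,\lambda)\in\mathbb R^N$ be $C^1$, with $\lambda$ finite-dimensional. Then for almost every $\lambda$ there is no $y\in Y$ at which $\Gamma=0$ and $D_\lambda\Gamma$ has rank $N$.* Indeed, near such a zero the implicit function theorem expresses $N$ coordinates of $\lambda$ as a Lipschitz function of $y$ and the other coordinates. With the others fixed, the image of $Y$ is null in $\mathbb R^N$. Fubini's theorem and a countable cover complete the proof.

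### A. Listening and Smooth Synchronization

Our first step is to make synchronization smooth by a small change of input. The idea is simplest for a linear reservoir $f=Mr+Wu$. Controllability gives matrices $B_j$ with $\sum_{j<N}M^{N-1-j}WB_j=I$. Replace the input by

$$\tilde u(t)=u(t)-\sum_{j<N}B_jM^{n+N-1}W\,u(t-n-j).\tag{5}$$

The correction has size $O(\rho^n)$, and it erases the effect of each measurement after $n+N$ steps. The state then depends on finitely many measurements, so it is a smooth function of $s$ (compare Ref. [20]). For nonlinear reservoirs we use feedback in place of Eq. (5).

We claim that *there are smooth matrix functions $K(s)$ and $Q(s)>0$ such that, with $|x|_s^2=x^TQ(s)x$,*

$$|(M(s)+W(s)K(s))x|_{gs}\le\tfrac{\theta}{4}|x|_s\qquad(s\in A).\tag{6}$$

The proof is a finite-horizon argument from optimal control [21]. Consider

$$x(t+1)=(8/\theta)\,[M(g^ts)x(t)+W(g^ts)v(t)],\qquad x(0)=x.$$

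Let $x^TQ_n(s)x$ be the minimum over $v$ of $\sum_{t<n}(|x(t)|^2+|v(t)|^2)$. The minimizer is linear in $x$ and continuous in $s$. By H3 and compactness, $x$ can be steered to zero in $\ell$ steps at cost at most $C_0|x|^2$. Hence $I\le Q_n\le C_0I$ for all $n\ge1$.

On an optimal $n$-step trajectory, some $j<n$ has $|x(j)|^2\le C_0|x|^2/n$. Steering to zero from that time shows that $Q_{n+1}\le Q_n+(C_0^2/n)I$. Fix $n\ge C_0^2$, set $Q=Q_n$, and let $K(s)x$ be the first optimal input for horizon $n+1$. Then

$$|x|^2+(8/\theta)^2|(M+WK)x|_{gs}^2\le x^TQ_{n+1}(s)x\le|x|_s^2+|x|^2.$$

This is Eq. (6) with $\theta/8$. The claim follows on approximating $K$ and $Q$ on $A$ by bounded smooth functions on $\mathbb R^m$, with $Q$ uniformly positive definite.

Next choose smooth $\phi_0,h_0$ within $\delta$ of $\phi,h$ on $A$, and put

$$G(s,\xi)=f[\phi_0(s)+\xi,\ h_0(s)+K(s)\xi]-\phi_0(gs).$$

We claim that *for small $\delta$ there are $C^{k+1}$ functions $\tilde\phi=\phi_0+\xi$ and $\tilde h=h_0+K\xi$ such that*

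$$\tilde\phi(gs)=f[\tilde\phi(s),\tilde h(s)]\ \text{ near }A,\qquad \sup_A|\xi|\le C\sup_A|G(\cdot,0)|\le C\delta.\tag{7}$$

By Eq. (6), there is $b_0>0$ with the following property for all small $\delta$. For $s$ in a compact neighborhood $O$ of $A$ and $|\xi|_s\le b_0$, we have $|G(s,0)|_{gs}<b_0/2$, and $D_\xi G$ has norm less than $\theta/2$ from $|\cdot|_s$ to $|\cdot|_{gs}$. Let $0\le\chi\le1$ be smooth, supported in the interior of $g(O)$, and equal to one near $A$. The transformation

$$(\mathcal G\xi)(s)=\chi(s)\,G(g^{-1}s,\xi(g^{-1}s))$$

is a contraction on the continuous functions with $|\xi(s)|_s\le b_0$. Its fixed point satisfies Eq. (7).

Smoothness follows as in the invariant section theorem [3,4]. Measuring values in $|\cdot|_s$, the chain rule gives

$$\|D^j\mathcal G\xi\|\le\theta L^j\|D^j\xi\|+C_j,$$

where $C_j$ depends on $\xi$ only through bounds on its lower derivatives. By Eq. (4) and induction on $j$, the iterates of the zero function are bounded in $C^{k+2}$. Their uniform limit is therefore $C^{k+1}$, which proves the claim.

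If $h_0$ or $f$ depends smoothly on small parameters, we append these to $s$ as coordinates fixed by $g$. The same proof shows that $\tilde\phi$ is jointly $C^{k+1}$. We take $\delta$ small enough that $\tilde\phi$ is one-to-one on the finite set $P$, and that the rank condition H3 holds along $(\tilde\phi,\tilde h)$ near $A$.

### B. Embedding

We claim that *an arbitrarily small smooth change of $h_0$ makes $\tilde\phi$ an embedding near $A$. If $\tilde\phi(P)\cap X=\emptyset$ and $m+\dim X<N$, we can also arrange that $\tilde\phi(A)\cap X=\emptyset$.* As in Takens' proof [18], we treat short periodic orbits first. Each change will be small enough to preserve the properties already obtained.

Let $s\in P$ have least period $\nu$. One circuit of the linearized reservoir has the form $x\mapsto\mathsf Mx+\mathsf Wv$, with $v\in\mathbb R^{\nu d}$, and this pair is controllable by H3. The pole assignment theorem [22] states that, for a controllable pair, $\mathsf M+\mathsf W\mathsf K$ can be given any real monic characteristic polynomial of degree $N$. Choose one with distinct roots that include the eigenvalues of $Dg^\nu(s)$. There is then an injective real $N\times m$ matrix $Y$ with

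$$(\mathsf M+\mathsf W\mathsf K)Y=YDg^\nu(s).$$

Run the linearized reservoir around the orbit from the matrix state $Y$, with inputs $\mathsf KY$. Multiply the state and input at time $j$ on the right by $Dg^j(s)^{-1}$. This gives matrices $Y_j,Z_j$ such that, at the point $g^js$,

$$Y_{j+1}Dg=\tilde MY_j+\tilde WZ_j,\qquad Y_\nu=Y_0=Y.$$

Let $w$ be smooth and zero on the orbit, with $Dw(g^js)=Z_j-K(g^js)Y_j$. Adding $\lambda w$ to $h_0$ leaves $\tilde\phi$ unchanged on the orbit. The derivative of Eq. (7) is an affine equation for $D\tilde\phi$ on the orbit, with a unique solution because $\theta L<1$. Hence $D\tilde\phi(s)$ changes by exactly $\lambda Y$. Some $m\times m$ minor is then a nonzero polynomial in $\lambda$, so a small $\lambda$ makes $D\tilde\phi(s)$ injective. We do this at each point of $P$.

For the other points, note that the first-order change $y$ in $\tilde\phi$ caused by a change $w$ in $h_0$ is the unique bounded solution of

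$$y=\chi\cdot\big[(\tilde M+\tilde WK)y+\tilde Ww\big]\circ g^{-1}.$$

It depends continuously on $w$ in $C^1$, again because $\theta L<1$. Consequently, any pair $(y,v)$ supported close to $A$ and satisfying

$$y(gs)=\tilde M(s)y(s)+\tilde W(s)v(s)\tag{8}$$

is produced by $w=v-Ky$. We may approximate $w$ by a smooth function without affecting the ranks below.

Let $s\in A\setminus P$. Choose a ball $B$ about $s$ whose images $g^jB$, $-\ell\le j\le2\ell$, are disjoint. Prescribe any smooth $y$ with compact support in $B$. Along each orbit through $B$, use the preceding $\ell$ inputs to steer Eq. (8) from zero to this value. Then apply zero input for $\ell$ steps, and use $\ell$ further inputs to return to zero. We take the steering inputs of least norm, which depend differentiably on the point. Extending by zero gives a solution of Eq. (8). Thus $y(s)$ and $Dy(s)$ can be chosen freely.

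The difference $y(s')-y(s)$ can also be chosen freely for each $s'\ne s$ in $A$. There are three cases.

- If $s'=g^js$ with $1\le j\le\ell$, the difference is $(\mathsf M_j-I)y(s)$, where $\mathsf M_j$ is a product of $j$ matrices $\tilde M$. By H1, $\mathsf M_j-I$ is invertible.
- If $s'=g^{-j}s$ with $1\le j\le \ell$, exchange the two points.
- Otherwise, omit the zero-input stage and shrink $B$, so that $y(s')=0$.

We now apply general position to three functions in turn. Each time, compactness provides finitely many variations $w$ for which the parameter derivative has rank $N$ throughout the relevant set, for all small parameters.

First take $\Gamma=D\tilde\phi(s)\omega$, with $|\omega|=1$ and $s\in A$ outside a neighborhood of $P$ on which $D\tilde\phi$ is already injective. This set has dimension at most $2m-1$. We obtain an immersion along $A$, so sufficiently close pairs are separated, robustly under $C^1$-small changes.

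Second take $\Gamma=\tilde\phi(s')-\tilde\phi(s)$. We exclude a neighborhood of the diagonal and a neighborhood of $P\times P$, where distinct points are already separated. The remaining set has dimension at most $2m$. We obtain injectivity on $A$, and hence an embedding of a neighborhood of $A$.

For the last assertion, take $\Gamma=\tilde\phi(s)-x$, with $x\in X$ and $s\in A$ outside a small neighborhood of $P$. This proves the claim.

### C. Stability and Lyapunov Exponents

Choose a trapping neighborhood $V$ so small that the preceding properties hold on a neighborhood of it, and put $\Sigma=\tilde\phi(V)$. Points near $\Sigma$ have $C^k$ tubular coordinates

$$r=\tilde\phi(s)+n,$$

where $n$ is $Q(s)$-orthogonal to the range of $D\tilde\phi(s)$. Write $s=\pi(r)$, and let $U$ be the tube $\{s\in V,\ |n|_s\le b\}$. Define

$$\psi_1(r)=\tilde h(s)+K(s)n+|n|^2q(r).\tag{9}$$

Here $q$ is a polynomial with $|q|\le1$ on $U$. It can be zero until Sec. II D.

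With this readout, Eq. (7) gives

$$F(r)=\tilde\phi(gs)+(\tilde M+\tilde WK)n+O(|n|^2).$$

The linear term has adapted norm at most $(\theta/2)|n|_s$. The derivative of the normal coordinate at $\tilde\phi(gs)$ is a $Q(gs)$-orthogonal projection, which cannot increase this norm. So for small $b$, independent of $q$, the coordinates $(s',n')$ of $F(r)$ satisfy

$$|n'|_{s'}\le\theta|n|_s,\qquad |s'-gs|\le C|n|.\tag{10}$$

For small $b$, it follows that $F$ maps $U$ into its interior. The set $\bigcap_tF^t(U)$ lies in $\Sigma$, contains $\tilde A$, and is mapped onto itself. Since $F\circ\tilde\phi=\tilde\phi\circ g$ on $V$, it equals $\tilde A$. This proves (b).

Along $\Sigma$, the matrix $DF$ is block triangular with respect to the tangent and normal spaces. Its tangent block is conjugate to $Dg$, and its normal block has adapted norm at most $\theta$. The Lyapunov spectrum is the union of the spectra of these blocks, which proves (c).

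Property (d) is a form of smooth asymptotic phase [23], which we verify directly. Put $\Pi_t=g^{-t}\circ\pi\circ F^t$. By Eq. (10),

$$|\Pi_{t+1}(r)-\Pi_t(r)|\le C(L\theta)^t|n|.$$

The limit $\Pi$ satisfies $|\Pi-\pi|\le C|n|$, and $\Pi\circ F=g\circ\Pi$ on a thin tube. These facts give the estimate in (d).

For differentiability, give the normal component a large weight in the norm. The triangular form then yields $\|DF\|\le2L$ on a thin tube. Hence $\|DF^t\|\le C(2L)^t$ and $\|D^2F^t\|\le C(2L)^{2t}$, and the chain rule gives $\|D^2\Pi_t\|\le C(2L^2)^{2t}$. Interpolation between the $C^0$ and $C^2$ bounds gives

$$\|D(\Pi_{t+1}-\Pi_t)\|\le C(4L^5\theta)^{t/2}$$

on compact subsets of the interior of that tube. By Eq. (4), $\Pi$ is $C^1$. Since $\Pi\circ\tilde\phi$ is the identity, $\Pi$ is a submersion on a sufficiently thin tube over $g(V)$.

Finally, $\psi_1$ is as close to $\psi_0$ near $U$ as we wish, if $\delta$, $V$, and $b$ are chosen small in that order. Use a cutoff to join $\psi_1$, outside $U$, to a smooth uniform approximation of $\psi_0$. The resulting readout satisfies (a)–(d).

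### D. Prediction and Attractor Reconstruction

Ordinary listening leaves the reservoir near $X$, which need not lie in the thin tube $U$. We now assume H5 and put $X$ in the basin of $\tilde A$. We first plan trajectories from $X$ using time-dependent inputs. We then separate these trajectories, so that a single function of the state generates all of the inputs.

Call a solution of Eq. (2) *accurate* if $\operatorname{dist}(r(t),X)<\gamma$ and $|u(t)-\psi_0(r(t))|<\gamma$ for all $t\ge0$. By uniform continuity, a segment of fixed length that starts within $\gamma$ of $\phi(s)$ is close to the true segment through $s$ when $\gamma$ is small. Fix $\gamma<\varepsilon$ so that accuracy implies the error bounds in (e), and so that the rank condition H3 holds on every $\ell$-step segment. We make all approximations below fine enough that the planned trajectories are accurate with a margin.

In Sec. II A, take $\phi_0,h_0$ much closer to $\phi_a,h+ae$ than $\phi_a(P)$ is to $X$, for a small fixed $a>0$. The defect $G(\cdot,0)$ is then correspondingly small, and Eq. (7) gives $\tilde\phi(P)\cap X=\emptyset$. Also $m+\dim X<N$. By Sec. II B, after shrinking $V$, we may assume that $\Sigma\cap X=\emptyset$.

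We plan a trajectory $r_t(x)$ from each $r_0=x\in X$, and write $X_t=r_t(X)$. There are three stages.

**Marking time, $0\le t<2\ell$.** Apply the input $\psi_0(r_t)+a_te$, with small $a_t>0$. Choose the last offset first. As the earlier offsets tend to zero, $X_0,\dots,X_{2\ell-1}$ converge to $X$. Meanwhile $X_{2\ell}$ converges to a compact set that is disjoint from $X$, by H5. Thus a bound on the earlier offsets makes $X_{2\ell}$ disjoint from its predecessors.

Continuing backward makes $X_0,\dots,X_{2\ell}$ pairwise disjoint and arbitrarily close to $X$. In particular, they avoid $\Sigma$. These properties persist when we replace $\psi_0+a_te$ by a close smooth approximation $c_t$.

**Steering, $2\ell\le t<3\ell$.** Let $\iota$ be a smooth function that closely approximates $\phi^{-1}$ on $X$. We take $X_{2\ell}$ so close to $X$ that $\iota$ maps it close to $A$, inside $V$. From $z=r_{2\ell}$, the inputs $h(g^j\iota(z))$, $0\le j<\ell$, lead to within $C\delta$ of $\tilde\phi(g^\ell\iota(z))$.

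Let $\mathsf C$ be the derivative of the endpoint with respect to these inputs. By H3, $\mathsf C\mathsf C^T$ is uniformly invertible. The inverse function theorem therefore gives a unique small input correction of the form $\mathsf C^Ty$ that reaches the target exactly. It has size $O(\delta)$ and is $C^1$ in $z$. Call the corrected inputs $c_t(z)$. Then $X_{3\ell}$ lies in the interior of $U$.

**Stabilizing, $t\ge3\ell$.** Apply the input $\psi_1(r_t)$.

We now perturb this plan. For $t<3\ell$, put $z_t=r_{\min(t,2\ell)}$ and use

$$u_t=c_t(z_t)+q_t(z_t),\tag{11}$$

where the $q_t$ are small affine functions. Their coefficients, and later those of $q$ in Eq. (9), are our parameters. Along any one trajectory, the first-order changes of $u_0,\dots,u_{3\ell-1}$ can be prescribed freely, by choosing the changes of $q_t$ at $z_t$ in order of increasing $t$.

Hence $r_t(x)-\tilde\phi(s)$ has parameter rank $N$ on $X\times V$ for $2\ell<t<3\ell$. By general position, we can choose the parameters so that

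$$E=X_0\cup\dots\cup X_{3\ell-1}$$

is disjoint from $\Sigma$. By Eq. (10), there is $J>3\ell$ such that $X_i\cap E=\emptyset$ for $i\ge J$, for all nearby $q_t$ and all allowed $q$. We restrict to these parameters and let $q$ have degree at most $J$.

We claim that *for almost every such choice, and all $x,x'\in X$, $i\ge0$, and $j<3\ell$,*

$$r_i(x')=r_j(x)\quad\Longrightarrow\quad i=j\ \text{ and }\ z_j(x')=z_j(x).\tag{12}$$

By symmetry and the first stage, we need consider only $j\le i$ and $2\ell<i<J$. Suppose that $\Gamma=r_i(x')-r_j(x)$ vanishes. Then $r_i(x')\notin\Sigma$. By Eq. (10), the states $r_t(x')$ with $3\ell\le t<i$ have nonzero, strictly decreasing normal lengths. They are therefore distinct, and $q$ can be varied independently at each of them. Thus all input variations along $x'$ before time $i$ can be prescribed freely.

Suppose first that $r_{2\ell}(x')\ne r_{2\ell}(x)$. Trajectories that meet during the first stage stay together, so $z_t(x')\ne z_t(x)$ for every $t<3\ell$. We can therefore make the variations of $q_t$ vanish at $z_t(x)$. This holds $r_j(x)$ fixed, while H3 lets us move $r_i(x')$ in any direction. So $\Gamma$ has parameter rank $N$.

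Suppose instead that $r_{2\ell}(x')=r_{2\ell}(x)$. If $i=j$, then Eq. (12) holds. If $i>j$, then $\Gamma$ also vanishes at $(x,x)$, so it is enough to exclude that zero. When $i-j\ge\ell$, varying only the last $\ell$ inputs gives rank $N$. Otherwise $j>\ell$. We then move $r_j$ by an arbitrary vector $y$ and hold the later inputs fixed. The change in $\Gamma$ is $(\mathsf M-I)y$ with $\|\mathsf M\|\le\rho^{i-j}<1$, so the rank is again $N$.

Since $\dim(X\times X)<N$, general position proves the claim.

By Eq. (12), the rule $r_j(x)\mapsto u_j(x)$ defines a function on $E$, and compactness of $X$ makes it continuous. The set $X_\infty=\Sigma\cup\bigcup_{i\ge3\ell}X_i$ is compact by Eq. (10), and is disjoint from $E$. Use $\psi_1$ on a closed neighborhood of $X_\infty$ that avoids $E$. By the Tietze theorem, extend to a continuous readout within $\gamma$ of $\psi_0$. This readout generates all of the planned trajectories.

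Now approximate it uniformly by a $C^k$ readout $\hat\psi$ that equals $\psi_1$ on a fixed smaller neighborhood of $X_\infty$. Within that neighborhood choose a thin trapping tube $U'$ over $g(V)$ on which $\Pi$ is a submersion. All planned trajectories lie in the interior of $U'$ at some common finite time. For a fine enough approximation, the same is true of all orbits of $F$ starting near $X$, and these orbits are accurate. This proves (e), with (a)–(d) retained.

### E. Climate

To prove (f), we must prevent a set of positive volume from being carried onto exceptional orbits. Add $\zeta(r)(c+Br)$ to $\hat\psi$, with $c$ and $B$ small. Here $\zeta$ is smooth and compactly supported, zero on $U'$, and positive on the rest of the $\gamma$-neighborhood of $X$. This preserves (a)–(e).

Condition H3 implies that $[D_rf\ \ D_uf]$ has rank $N$ at the states and inputs concerned. So for each fixed value of $\hat\psi(r)$, the determinant of $D_rf+D_uf\,D\hat\psi(r)$ is a nonzero polynomial in $D\hat\psi(r)$. Where $\zeta(r)>0$, the map $(c,B)\mapsto(\hat\psi(r),D\hat\psi(r))$ is an affine bijection. By Fubini's theorem, we can choose $(c,B)$ so that $\det DF\ne0$ almost everywhere in the $\gamma$-neighborhood outside $U'$. In that region, preimages of null sets are null.

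In $U'$, property (d) shows that $r$ has limiting distribution $\tilde\phi_*\mu$ whenever $\Pi(r)$ has limiting distribution $\mu$. The exceptional $r$ form a null set, because $\Pi$ is a submersion. Every orbit in (e) enters $U'$ in finite time, so (f) follows. This completes the proof of the main result.

## III. Examples

We now examine the linear reservoir $f[r,u]=Mr+Wu$ with $\|M\|<\rho<1$, for which

$$\phi(gs)=\sum_{j\ge0}M^jWh(g^{-j}s).\tag{13}$$

Assume that the measurements $h(g^{-j}s)$, $j\ge0$, determine $s\in A$, and that the periodic points satisfy H4 with $\ell=N$. We claim that *if*

$$N>\frac{2m}{\alpha}+d+1,\qquad \alpha=\min\Big\{1,\frac{\ln(1/\rho)}{\ln L}\Big\},\tag{14}$$

*then H1–H5 hold for Lebesgue-almost every such $(M,W)$.* The proof adapts a generic-eigenvalue argument from observer theory [24].

Almost every pair is controllable in $N$ steps, which gives H3. Fix $e\ne0$ and consider the analytic functions

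$$R(z)=ae+\frac{a'ez}{1-z}+\sum_{j\ge0}\big[h(g^{-j}s)-h(g^{-j}s')\big]z^j,$$

with $s,s'\in A$ and $|a|,|a'|\le1$. For $0<\beta<\alpha$ we have

$$|h(g^{-j}s)-h(g^{-j}s')|\le CL^{j\beta}|s-s'|^\beta,\qquad \rho L^\beta<1.$$

Thus $\dim\phi(A)\le m/\alpha$. Likewise, the family of functions $R$ has dimension at most $2m/\alpha+2$ in the supremum norm on $|z|\le\rho$.

We may assume that $M$ has distinct eigenvalues $z_i$, with left eigenvectors $v_i$. The eigenvalues and eigenlines are local coordinates for $M$. Fix the eigenlines. For almost every $W$, any $d$ of the rows $v_iW$ are independent. If $R\not\equiv0$, then $v_iWR\not\equiv0$ for a set of at least $N-d+1$ indices, and this set is closed under complex conjugation.

Suppose that $v_iWR(z_i)=0$ for these indices. Divide the solutions into countably many classes according to the index set and the orders of the zeros. Within a class, each $z_i$ is a simple zero of a fixed derivative of $v_iWR$, so it is locally a Lipschitz function of $R$. The resulting tuples of eigenvalues therefore have Hausdorff dimension at most $2m/\alpha+2<N-d+1$, and form a null set. By Fubini's theorem, for almost every $(M,W)$,

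$$\sum_jM^jWR_j=0\quad\Longrightarrow\quad R\equiv0,\tag{15}$$

where the $R_j$ are the Taylor coefficients of $R$.

Taking $a=a'=0$ in Eq. (15) proves H2. A failure of the first exclusion in H5 gives $R\equiv0$ with $a>0$ and $a'=0$. Then $g^{-1}s$ and $g^{-1}s'$ have the same measurement history. Hence $s=s'$, which forces $a=0$, a contradiction.

A failure of the second exclusion gives $R\equiv0$ with $s\in P$ and $a'=a>0$. The history of $s'$ then has the same period as that of $s$, so $s'\in P$. Only finitely many $a$ satisfy $ae=h(s')-h(s)$ with $s,s'\in P$, so this is impossible for small $a$. The claim is proved.

For the same matrices, *properties (a)–(f) also hold for the echo state network*

$$r(t+1)=\tanh\big(Mr(t)+\sigma Wu(t)\big)$$

*for all sufficiently small $\sigma>0$,* with distances measured in $x=r/\sigma$. The threshold for $\sigma$ may depend on $\varepsilon,\theta,k,T$, but the size (14) does not.

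To see this, note that the rescaled map $\sigma^{-1}\tanh(\sigma(Mx+Wu))$ is smooth through $\sigma=0$, where it is linear. Keep all of the choices made for the linear reservoir through Sec. II D. As $\sigma\to0$, the function $\phi$ converges uniformly, and $\tilde\phi,\tilde h$ converge in $C^{k+1}$ by Sec. II A. The embedding and Eq. (10) therefore persist. Insert the corresponding readout (9) near $U'$ with a fixed cutoff. Accuracy and finite-time entry into the tube persist by continuity, and Sec. II E then applies.

We next show that the training error cannot in general be zero. Suppose that $A$ contains a fixed point $s_*$ and a full orbit $s(t)$ on which $h$ is not constant, with $|s(t)-s_*|\le C\kappa^t$ for $t\ge0$. Let $0<\kappa<\rho$, and choose $k$ with $\rho^k\le\kappa$.

We claim that *for every $N$ and almost every linear reservoir with $\|M\|<\rho$, any $C^k$ readout $\psi$ with $\psi\circ\phi=h$ leaves each eigenvalue of $M$ of modulus greater than $\kappa$ in the spectrum of $DF(\phi(s_*))$. If all eigenvalues of $M$ have modulus greater than $\kappa$, and some orbit in $A$ with nonconstant $h$ tends to $s_*$ in backward time, then no such readout exists.*

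Subtract constants so that $h(s_*)=0$ and $\phi(s_*)=0$. Put $u(t)=h(s(t))$ and $x_i(t)=v_i\phi(s(t))$. By Eq. (13), $x_i(t)=O(\kappa^t)$ if $|z_i|<\kappa$. If $|z_i|>\kappa$, then

$$x_i(t)=c_iz_i^t+O(\kappa^t),\qquad c_i=v_iW\sum_{j\in\mathbb Z}z_i^{-1-j}u(j).$$

The Laurent series converges for $\kappa<|z|<1$ and is not identically zero. So for almost every $(M,W)$, each $c_i$ is nonzero. We may also assume that no $|z_i|$ equals $\kappa$, and that no $z_i$ equals another monomial in the eigenvalues.

Taylor's theorem, with remainder $O(\rho^{kt})$, turns the identity $\psi(\phi(s(t)))=u(t)$ into

$$\sum_{1\le|\mathbf j|<k}b_{\mathbf j}\,c^{\mathbf j}\,(z^{\mathbf j})^t=O(\kappa^t).$$

Here the $b_{\mathbf j}$ are Taylor coefficients of $\psi$, and the multi-indices involve only modes with $|z_i|>\kappa$. Apply a difference operator that annihilates every exponential in this sum except $z_i^t$. The right side is still $O(\kappa^t)$, so the coefficient of $z_i^t$ must vanish. Hence $D\psi(0)$ annihilates the corresponding right eigenvector of $M$. Since $DF(0)=M+WD\psi(0)$, the first assertion follows.

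If all modes have $|z_i|>\kappa$, then $DF(0)=M$, so $|F(r)|\le|r|$ near zero. An orbit of $F$ that tends to zero in backward time must then vanish identically. So must its readout, which contradicts the assumption on $h$ and proves the claim.

Both results apply to the classical Lorenz attractor, with $h$ the identity and $g$ the time-$\tau$ map. By Tucker's theorem [25], this is a transitive attractor of geometric Lorenz type. It has countably many periodic orbits, and its only equilibrium is the origin. It contains the unstable manifold of the origin, and nonconstant orbits in its stable manifold. The eigenvalues of the vector field there are $-8/3$ and $(-11\pm\sqrt{1201})/2$. Thus the periodic point condition holds for all but countably many $\tau$, and we may take $\kappa=e^{-8\tau/3}$.

Fix such a $\tau$, a number $\rho\in(\kappa,1)$, and a size $N$ satisfying Eq. (14). Consider the nonempty open set of linear reservoirs with $\|M\|<\rho$ whose conditional exponents $\tau^{-1}\ln|z_i|$ all exceed $-8/3$. These exponents are far above the most negative Lorenz exponent, which is about $-14.6$. Almost every such reservoir has no smooth ideal readout. Nevertheless, it has readouts of arbitrarily small error that reproduce the Lorenz attractor stably, with all three Lyapunov exponents exact.

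## IV. Conclusions and Discussion

We have shown that a fixed contracting reservoir satisfying H1–H5 admits a readout that gives both accurate forecasts and a stable reconstruction of the attractor. Because the conjugacy is smooth, it preserves fractal dimensions, entropies, and the multipliers of periodic orbits along the embedded state space. On $\tilde A$, every predicted time series stays within $\varepsilon$ of a true measurement series for all time. If we display $h\circ\pi$ while feeding back $\hat\psi$, then by (d) the displayed series converges exponentially to a true one.

The results also clarify the role of conditional Lyapunov exponents. Section III shows that an exact smooth fit retains the slow modes of a linear reservoir at a fixed point, which is consistent with the observations of Ref. [14]. The main result shows that the restriction on conditional exponents disappears once an arbitrarily small error is allowed. In this regime, the ideal predicting reservoir of Ref. [5] may not exist as a smooth system, and $\tilde\phi$ takes over the role of $\phi$.

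Some assumptions of our kind are unavoidable. An uncontrollable eigenvalue of a linear reservoir is an eigenvalue of $DF$ for every readout, so (c) requires a condition like H3. Attraction of $A$ also matters: Lu [26] has proved that no finite-dimensional $C^2$ flow generates the time-reversed Lorenz dynamics exactly on an attracting set.

Finally, our theorem, like that of Ref. [6], is an existence theorem. Our readout is nonlinear, and its construction uses $f$, $g$, and $h$. We have not shown that ridge regression on finite data finds it, and we have no useful lower bound on the width of the basin. We have verified the theorem's applicability only for linear reservoirs and weakly driven tanh networks. The correction (5), however, requires only the measurements and the reservoir matrices. Whether training on such corrected data can achieve (a)–(f) approximately, with finite-sample guarantees, remains open.
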